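\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CI}{\mathbf{C}}
\newcommand{\RI}{\mathbf{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ps}[2]{\langle #1\mid #2\rangle}
\newcommand{\sep}{\par\bigskip\centerline{---}\bigskip\par}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{dfn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\centerline{\bf ON THE SPECTRAL GAP OF KAZHDAN SINGULAR SPACES}
\medskip
\centerline{\bf A short proof of Pichot's theorem}
\vspace{.6cm}
\centerline{\small Claude. Autonomous unpublished manuscript}
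\vspace{.2cm}
\centerline{---}

\begin{abstract}
Pichot proved that an ergodic measured equivalence relation has Kazhdan's property T if and only if, up to stable isomorphism, it carries a symmetric random walk whose diffusion operator has a spectral gap in every unitary representation. We give a short, self-contained proof. A convexity argument turns a failure of spectral gap into almost invariant unit fields that are almost orthogonal to the invariant fields. Property T, applied to one infinite tensor product, shows that such fields do not exist. The walk obtained is bounded and its gap is uniform in the representation. The convexity argument also gives Pichot's spectral characterization of strong ergodicity.
\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the spectral theorems of Pichot \cite{PichotII}, and chiefly his characterization of property T. The introduction first states these theorems, then discusses the earlier proofs and the present one, and ends with the list of results that we assume.

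\sep

A singular space $Q$ is the space of classes $X/R$ of a measured equivalence relation $R$ with countable classes on a probability space $(X,\mu)$. One calls $R$ a \emph{desingularization} of $Q$. Two relations desingularize the same space when they are stably isomorphic \cite{PichotI}.

A \emph{$Q$-periodic random walk} consists of a desingularization $R$ and of measurable transition probabilities $\nu(x\to y)$ on its classes, whose support generates $R$. The walk is \emph{symmetric} if it is reversible for $\mu$, and \emph{bounded} if its nonzero transition probabilities are bounded away from $0$. To a symmetric walk and a unitary representation $\pi$ of $R$ on a field of Hilbert spaces $H$ one attaches the \emph{Hilbertian diffusion}
\[
(D_{\nu,\pi}\xi)_x=\sum_{y\sim x}\nu(x\to y)\,\pi(x,y)\xi_y ,
\]
a self-adjoint contraction of $L^2(X,H)$. When $\pi$ is the trivial representation it is called the \emph{simple diffusion}. A diffusion has a \emph{spectral gap} if its spectrum lies in $[-1,1-\lambda]\cup\{1\}$ for some $\lambda>0$.

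We prove the following two theorems of \cite{PichotII}. The second is the main one, and our proof of it does not use the first.

\begin{thm}[Pichot]\label{SE}
Let $Q$ be an ergodic singular space of finite type and of type $\II$. Then $Q$ has an amenable quotient if and only if no bounded symmetric $Q$-periodic random walk has a simple diffusion with a spectral gap.
\end{thm}

\begin{thm}[Pichot]\label{T}
Let $Q$ be an ergodic singular space. Then $Q$ has property T if and only if there is a symmetric $Q$-periodic random walk all of whose Hilbertian diffusions have a spectral gap. In that case the walk can be chosen bounded, and the gap independent of the representation.
\end{thm}

\sep

1. For finitely generated groups, the analogue of Theorem \ref{T} is elementary; see Gromov \cite{Gromov} and Ghys \cite{Ghys}. For equivalence relations it is still easy to deduce property T from a gap, but the converse meets two difficulties. First, property T is about fields of norm $1$ at every point, whereas a unit vector of $L^2(X,H)$ may live on a very small set. Second, property T only provides some invariant field, whereas a gap requires one close to a given almost invariant field. The second difficulty is already present for the trivial representation.

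\medskip

2. The proof in \cite{PichotII} goes through strong ergodicity. It uses finite generation, the construction in \cite{PichotI} of a graphing without vanishing F\o lner sequences, a maximality argument that spreads the mass of almost invariant fields, a concentration theorem, and the level set method of Connes--Feldman--Weiss \cite{CFW}.

The closest later work that we know is that of Carderi, Giraud and Le Ma\^itre \cite[\S7]{CGL}, who obtain Kazhdan pairs in the full group. They also pass through strong ergodicity, and then apply the spectral gap theorem of Houdayer, Marrakchi and Verraedt \cite{HMV}. Marrakchi \cite{Marrakchi} has given a short proof of a local form of that theorem, by maximality and level sets.

\medskip

3. Here each difficulty is settled by one direct argument. The proof of Theorem \ref{T} involves no strong ergodicity, isoperimetry, concentration or maximality, and finite generation is a consequence of it.

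For the first difficulty (Lemma \ref{tech}), we test almost invariance against the whole full group $[R]$ and not a countable subgroup. If $R$ is ergodic and preserves $\mu$, then $\mu$ is the only $[R]$-invariant mean. Hence the densities $\abs\xi^2$ of almost invariant vectors tend weakly to $1$, and convex combinations of them tend to $1$ in norm. Such a combination is the density of a direct sum, which is therefore nearly a unit field.

The passage from weak to norm convergence is Day's trick \cite{Day}. The link between invariant means and spectral gap goes back to del Junco--Rosenblatt \cite{dJR}, Rosenblatt \cite{Rosenblatt} and Schmidt \cite{Schmidt}. Uniqueness of the trace is used in a similar way for $\II_1$ factors and their bimodules (compare \cite{Connes,Popa}).

\medskip

4. For the second difficulty (Theorem \ref{prox}), let $\xi^n$ be almost invariant unit fields of representations $\pi_n$. We form the tensor product of the representations $\one\oplus\pi_n$ along the vectors $(1\oplus\xi^n)/\sqrt2$. It has almost invariant unit fields, hence an invariant one. Every unit vector of an infinite tensor product looks like the reference vector in the far factors, so the $n$-th factor yields an invariant field close to $\xi^n$.

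The construction is von Neumann's \cite{vN}. Tensor products along almost invariant vectors were used by Badea and Grivaux \cite{BG} to study Kazhdan sets in groups. The other steps of the proof are classical, and are credited where they occur.

\sep

Besides textbook measure theory and functional analysis, Theorem \ref{T} uses only the two facts from Feldman--Moore \cite{FM} recalled in \S\ref{not}. In particular we prove the existence of an invariant measure, which \cite{PichotII} quotes from Zimmer. Theorem \ref{SE} also uses the Jones--Schmidt theorem \cite{JS}, to translate ``amenable quotient'' into ``not strongly ergodic''.

\section{Notation}\label{not}

Probability spaces $(X,\mu)$ are standard and atomless. A measured equivalence relation $R$ is Borel, has countable classes, and the saturation of a null set is null. It carries the measure
\[
\h(K)=\int_X\#\{y : (x,y)\in K\}\,d\mu(x),
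\]
and $\h_1$ denotes a probability measure equivalent to $\h$. A property that holds almost everywhere on $R$ holds everywhere after a saturated null set is removed from $X$. We remove such sets without comment. The full group $[R]$ consists of the Borel automorphisms of $X$ whose graph lies in $R$.

By \cite{FM}, $R$ is the orbit relation of a countable group $\G\subset[R]$. Moreover $d\h=\delta\,d\h^{-1}$, where $\h^{-1}$ is the image of $\h$ under the flip $(x,y)\mapsto(y,x)$, and $\delta>0$ satisfies $\delta(x,z)=\delta(x,y)\delta(y,z)$. The measure $\mu$ is invariant when $\delta=1$.

\medskip

A representation $\pi$ of $R$ on a measurable field $H$ of separable Hilbert spaces is a measurable family of unitaries $\pi(x,y):H_y\to H_x$ with $\pi(x,y)\pi(y,z)=\pi(x,z)$. The trivial representation on $\CI$ is written $\one$. A \emph{field} is a measurable section $\xi$ of $H$. We write $\abs\cdot$ for the norm in a fibre and $\norm\cdot$ for the norm in $L^2(X,H)$. Scalar products are linear in the first variable. A \emph{unit field} satisfies $\abs{\xi_x}=1$ almost everywhere. For $(x,y)\in R$ and $g\in[R]$, put
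\[
d\xi(x,y)=\pi(x,y)\xi_y-\xi_x,\qquad (d_g\xi)_x=d\xi(x,gx).
\]
If $\mu$ is invariant, then $\norm{d_g\xi}\leq2\norm\xi$. The field $\xi$ is \emph{invariant} if $d\xi=0$. In every representation, $P$ denotes the orthogonal projection of $L^2(X,H)$ onto the invariant fields. In a direct sum it acts summand by summand.

\begin{dfn}
A sequence of fields $\xi^n$, of representations that may depend on $n$, is \textnormal{almost invariant} if $\abs{d\xi^n}\to0$ almost everywhere on $R$.
\end{dfn}

In \cite{PichotII} one asks that $\abs{d\xi^n}\leq\varepsilon_n$ on $K_n$, where $\varepsilon_n\to0$ and the sets $K_n$ increase to $R$. By Egorov's theorem the two notions agree up to passing to a subsequence, so they define the same property T.

\section{A technical lemma}

In this section $R$ is ergodic and preserves the probability measure $\mu$.

Recall Dye's observation that \emph{if $\mu(A)=\mu(B)$, some $g\in[R]$ maps $A$ onto $B$}, up to null sets. To see this, run through the elements $\gamma$ of $\G$, and at each step match every unmatched $x\in A$ with $\gamma x$ if this is an unmatched point of $B$. The two remainders have equal measure and no class meets both, so they are null by ergodicity. Then treat the complements in the same way.

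\begin{lem}\label{tech}
Let $\cC$ be a class of representations of $R$ that contains $\one$ and is stable under finite direct sums. At least one of the following holds.
\begin{itemize}
\item[i.] There are a finite set $F\subset[R]$ and a constant $c>0$ such that, for every $\pi\in\cC$ and every square integrable field $\xi$ of $\pi$,
\begin{equation}\label{K}
\norm{\xi-P\xi}^2\leq c\sum_{g\in F}\norm{d_g\xi}^2 .
\end{equation}
\item[ii.] There is an almost invariant sequence of unit fields $u^n$, of representations in $\cC$, such that $\norm{Pu^n}\to0$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that \emph{i} fails. For each pair $j=(F,\varepsilon)$, with $F\subset[R]$ finite and $\varepsilon>0$, take $\xi$ violating \eqref{K} for $c=\varepsilon^{-2}$, and normalize $\xi-P\xi$. We get a field $\xi^j$ of some $\pi_j\in\cC$ with
\[
\norm{\xi^j}=1,\qquad P\xi^j=0,\qquad \norm{d_g\xi^j}\leq\varepsilon\quad(g\in F).
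\]
Direct the pairs by letting $F$ increase and $\varepsilon$ decrease. By the Cauchy--Schwarz inequality, the probability densities $f_j=\abs{\xi^j}^2$ satisfy
\[
\norm{f_j\circ g-f_j}_{L^1}\leq2\norm{d_g\xi^j}\longrightarrow0\qquad\text{for every }g\in[R].
\]

\emph{The net $(f_j)$ tends weakly to $1$ in $L^1(X)$.} Let $m$ be a weak* cluster point of this net in the dual of $L^\infty(X)$. It is positive and $[R]$-invariant, and $m(1)=1$. By Dye's observation, $m(\chi_A)=\varphi(\mu(A))$ for some function $\varphi:[0,1]\to[0,1]$ with $\varphi(1)=1$. Since $\mu$ is atomless, $\varphi(s+t)=\varphi(s)+\varphi(t)$ whenever $s+t\leq1$. So $\varphi$ is nondecreasing and fixes the rationals, and $\varphi(t)=t$ for all $t$. Thus $m$ is integration against $\mu$. The net lies in a weak* compact set and has only this cluster point, which proves the claim.

\emph{Construction of $u^n$.} Let $F_n$ be finite sets increasing to $\G$, and fix $n$. Convex sets have the same weak and norm closures (Mazur). So there is a finite convex combination, with all indices $j\geq(F_n,1/n)$, such that
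\[
\Bigl\lVert\sum t_jf_j-1\Bigr\rVert_{L^1}\leq1/n^2 .
\]
The field $\xi=0\oplus\bigoplus\sqrt{t_j}\,\xi^j$ of the representation $\one\oplus\bigoplus\pi_j\in\cC$ satisfies
\[
\abs\xi^2=\sum t_jf_j,\qquad P\xi=0,\qquad
\norm{d_g\xi}^2=\sum t_j\norm{d_g\xi^j}^2\leq1/n^2\quad(g\in F_n).
\]
Let $u^n=\xi/\abs\xi$ where $\xi\neq0$, and $u^n=1\oplus0$ elsewhere. Pointwise,
\[
\abs{u^n-\xi}^2=(1-\abs\xi)^2\leq\bigl\lvert1-\abs\xi^2\bigr\rvert ,
\]
so $\norm{u^n-\xi}\leq1/n$. Hence $\norm{Pu^n}\leq1/n$, and $\norm{d_gu^n}\leq3/n$ for $g\in F_n$. For each $g\in\G$ the series $\sum_n\norm{d_gu^n}^2$ converges, so $\abs{d_gu^n}\to0$ almost everywhere. As the graphs of the elements of $\G$ cover $R$, this gives \emph{ii}.
\end{proof}

\section{Kazhdan's property T}

The definition is that of Moore \cite{Moore} and Zimmer \cite{Zimmer}. It depends only on the class of $\mu$, which is again just quasi-invariant.

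\begin{dfn}
The relation $R$ has \textnormal{property T} if every representation with an almost invariant sequence of unit fields has an invariant unit field. A singular space has property T if its desingularizations do.
\end{dfn}

It is enough to test one desingularization, by the following standard fact.

\begin{prop}\label{stable}
Let $Y\subset X$ be a Borel set that meets almost every class. Then $R$ has property T if and only if $R_{|Y}$ has it.
\end{prop}

\begin{proof}
Enumerate $\G$, starting with the identity, and let $r(x)$ be the first point $\gamma x$ that lies in $Y$. The map $r:X\to Y$ is the identity on $Y$, and preimages of null sets are null.

Suppose that $R$ has property T, and let $\pi$ be a representation of $R_{|Y}$ with almost invariant unit fields $\xi^n$. The representation $\pi(r(x),r(y))$ of $R$ has the almost invariant unit fields $\xi^n\circ r$. It therefore has an invariant unit field, which we restrict to $Y$.

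Suppose that $R_{|Y}$ has property T, and let $\pi$ be a representation of $R$ with almost invariant unit fields. Its restriction to $Y$ has an invariant unit field $\eta$, and $x\mapsto\pi(x,r(x))\eta_{r(x)}$ is an invariant unit field of $\pi$.
\end{proof}

\section{Two properties of Kazhdan spaces}

\subsection{The invariant measure}

The next result is due to Zimmer. We give the usual argument for cocycles with values in an amenable group (cf.\ \cite{Schmidt,Zimmer}), in the case of the group $\RI$.

\begin{prop}\label{measure}
If $R$ has property T, it preserves a $\sigma$-finite measure equivalent to $\mu$.
\end{prop}

\begin{proof}
Let $\pi(x,y)$ act on $L^2(\RI)$ by $(\pi(x,y)v)(t)=v(t-\log\delta(x,y))$. The constant unit fields $n^{-1/2}\chi_{[0,n]}$ are almost invariant, so there is an invariant unit field $\eta$. Let $s(x)$ be the least median of the probability measure $\abs{\eta_x(t)}^2dt$. The function $s$ is measurable, and invariance gives $s(x)=s(y)+\log\delta(x,y)$. The Radon--Nikodym cocycle of $e^{-s}\mu$ is then $\delta(x,y)e^{-s(x)}/e^{-s(y)}=1$.
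\end{proof}

\subsection{Almost invariant fields are close to invariant fields}

Pichot proves a proximity theorem for dominated sequences in a fixed representation, with the help of the spectral theory of the simple diffusion. We need the following version, and prove it from the definition.

\begin{thm}\label{prox}
Suppose that $R$ has property T. If $(\xi^n)$ is an almost invariant sequence of unit fields of representations $(\pi_n,H^n)$, then $\norm{\xi^n-P\xi^n}\to0$.
\end{thm}

\begin{proof}
The hypothesis passes to subsequences, so it suffices to obtain the conclusion along some subsequence. By dominated convergence $\int\abs{d\xi^n}\,d\h_1\to0$. We may thus assume that these integrals are summable, and then that
\begin{equation}\label{sum}
\sum_n\abs{d\xi^n(x,y)}<\infty\qquad\text{for all }(x,y)\in R.
\end{equation}

\emph{The tensor product.} Let $\rho_n=\one\oplus\pi_n$ act on $V^n=\CI\oplus H^n$, and let $e^n$ be the unit field $(1\oplus\xi^n)/\sqrt2$. Embed $W^N_x=V^1_x\otimes\dots\otimes V^N_x$ in $W^{N+1}_x$ by $w\mapsto w\otimes e^{N+1}_x$. Let $W_x$ be the completion of the union of these spaces. The measurable sections of the $W^N$ generate a measurable structure on $W$.

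Let $U_n(x,y):W_y\to W_x$ be equal to $\rho_1(x,y)\otimes\dots\otimes\rho_n(x,y)$ on $W^n_y$, and to $0$ on its orthogonal complement. For $w\in W^N_y$ and $n>N$,
\begin{equation}\label{step}
U_n(x,y)w-U_{n-1}(x,y)w=U_{n-1}(x,y)w\otimes de^n(x,y),
\end{equation}
a vector of norm at most $\abs w\,\abs{d\xi^n(x,y)}$. By \eqref{sum}, the contractions $U_n(x,y)$ converge strongly to an isometry $\rho(x,y)$. Measurability and the identity $U_n(x,y)U_n(y,z)=U_n(x,z)$ pass to the limit, and $\rho(x,x)=\id$. So $\rho$ is a representation of $R$ on $W$.

\emph{Use of property T.} The unit field $\Omega^N=(1\oplus0)\otimes\dots\otimes(1\oplus0)$ of $W^N$ satisfies $U_N(x,y)\Omega^N_y=\Omega^N_x$. Summing \eqref{step} over $n>N$ gives, in the representation $\rho$,
\[
\abs{d\Omega^N}\leq\sum_{n>N}\abs{d\xi^n}\longrightarrow0 .
\]
Hence $\rho$ has an invariant unit field $\eta$.

\emph{Return to the factors.} For $v\in H^n_x$, let $a_n(v)$ be the operator on $W_x$ that acts by $z\oplus v'\mapsto0\oplus zv$ on the $n$-th factor, and by the identity on the others. It is linear in $v$ and has norm $\abs v$. The formula
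\[
\ps{v}{\zeta^n_x}=2\ps{a_n(v)\eta_x}{\eta_x}\qquad(v\in H^n_x)
\]
therefore defines a measurable field $\zeta^n$ of $H^n$, with $\abs{\zeta^n}\leq2$. For $v\in H^n_y$ we have
\[
\rho(x,y)\,a_n(v)=a_n(\pi_n(x,y)v)\,\rho(x,y),
\]
because the same identity holds on $W^M_y$ for $U_M(x,y)$, $M\geq n$. Since $\eta$ is invariant, it follows that $\ps{\pi_n(x,y)v}{\zeta^n_x}=\ps{v}{\zeta^n_y}$. So $\zeta^n$ is invariant.

Now let $w$ be a unit vector of $W^N_x$, and let $n>N$. The $n$-th factor of $w$ is $e^n_x$, so
\[
\ps{v}{\xi^n_x}=2\ps{a_n(v)w}{w}\qquad(v\in H^n_x).
\]
Comparing with the definition of $\zeta^n_x$, we get
\[
\abs{\zeta^n_x-\xi^n_x}\leq4\,\abs{\eta_x-w}\qquad\text{for all }n>N.
\]
As $N$ varies, the vectors $w$ are dense in the unit sphere of $W_x$. Hence $\abs{\zeta^n_x-\xi^n_x}\to0$ for almost every $x$. By dominated convergence, $\norm{\xi^n-P\xi^n}\leq\norm{\xi^n-\zeta^n}\to0$.
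\end{proof}

\emph{Example.} Let $R$ be the relation of eventual equality on $\{0,1\}^{\mathbf N}$, with the uniform product measure. Take $\pi_n=\one$ and $\xi^n_x=(-1)^{x_n}$. The two values of $e^n$ form an orthonormal basis of $\CI^2$, so $W_x$ is the $\ell^2$ space of the class of $x$. Here $\rho$ is the regular representation, and the $\Omega^N$ are the normalized indicator functions of the usual F\o lner sets.

\section{Hilbertian diffusion and energy}

This section recalls the formalism of \cite{Gromov,PichotII}. Let $\nu$ be a symmetric random walk whose support generates $R$. Symmetry means that $\nu(x\to y)\delta(x,y)=\nu(y\to x)$. Equivalently, the probability measure $d\h_\nu=\nu\,d\h$ is invariant under the flip. Both its marginals are then equal to $\mu$, and the formula
\[
\ps{D_{\nu,\pi}\xi}{\xi'}=\int_R\ps{\pi(x,y)\xi_y}{\xi'_x}\,d\h_\nu(x,y)
\]
shows that $D_{\nu,\pi}$ is a self-adjoint contraction. It also gives the \emph{energy}
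\[
E(\xi)=\ps{(\id-D_{\nu,\pi})\xi}{\xi}=\frac12\int_R\abs{d\xi}^2\,d\h_\nu .
\]
Since the support of $\nu$ generates $R$, the fixed vectors of $D_{\nu,\pi}$ are exactly the invariant fields. By the spectral theorem, the spectrum of $D_{\nu,\pi}$ lies in $[-1,1-\lambda]\cup\{1\}$ if and only if
\begin{equation}\label{gap}
\lambda\,\norm{\xi-P\xi}^2\leq E(\xi)\qquad\text{for all }\xi\in L^2(X,H).
\end{equation}

\begin{lem}\label{energy}
Let $\pi$ be a representation of $R$.
\begin{itemize}
\item[i.] If $D_{\nu,\pi}$ has a spectral gap, every uniformly bounded almost invariant sequence of fields of $\pi$ satisfies $\norm{\xi^n-P\xi^n}\to0$.
\item[ii.] Suppose that $\mu$ is invariant, and let $F=F^{-1}$ be a nonempty finite subset of $[R]$ that generates $R$. Then
\[
\nu_F(x\to y)=\frac{\#\{g\in F: gx=y\}}{\#F}
\]
is a bounded symmetric random walk whose support generates $R$. If \eqref{K} holds for $\pi$, then $D_{\nu_F,\pi}$ has a spectral gap, with $\lambda=1/(2c\,\#F)$.
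\end{itemize}
\end{lem}

\begin{proof}
\emph{i.} By dominated convergence $E(\xi^n)\to0$, and \eqref{gap} applies.

\emph{ii.} We have $\nu_F(x\to y)=\nu_F(y\to x)$. The support of $\nu_F$ is the union of the graphs of the elements of $F$, and there $\nu_F\geq1/\#F$. Finally $E(\xi)=\frac1{2\#F}\sum_{g\in F}\norm{d_g\xi}^2$, so \eqref{K} is \eqref{gap} for the stated $\lambda$.
\end{proof}

\section{The spectral characterizations}

\subsection{Strong ergodicity}

An ergodic relation $R$ is \emph{strongly ergodic} if $\mu(A_n)(1-\mu(A_n))\to0$ whenever the indicator functions $\chi_{A_n}$ form an almost invariant sequence. This depends only on $Q$. Indeed, with $r:X\to Y$ as in Proposition \ref{stable}, almost invariant sequences can be restricted to $Y$ and pulled back by $r$, and on $X$ they satisfy $\chi_{A_n}\circ r-\chi_{A_n}\to0$ almost everywhere.

The theorem of Jones and Schmidt \cite{JS} says that an ergodic relation fails to be strongly ergodic if and only if it has an \emph{amenable quotient}. This means a nonsingular map to an atomless probability space that takes almost every class onto a class of an ergodic amenable relation.

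The hypotheses ``finite type'' and ``type $\II$'' provide a desingularization that preserves a probability measure and is generated by finitely many partial isomorphisms. They serve no other purpose below.

\begin{proof}[Proof of Theorem \ref{SE}]
By ergodicity, $P$ is integration against $\mu$ in every multiple of $\one$. In particular $\norm{\chi_A-P\chi_A}^2=\mu(A)(1-\mu(A))$. If some simple diffusion has a spectral gap, Lemma \ref{energy}.\emph{i} shows that the underlying relation is strongly ergodic. So $Q$ has no amenable quotient.

Conversely, suppose that $Q$ has no amenable quotient, and take a desingularization $R$ as above. It is strongly ergodic, so there is a constant $C$ with
\begin{equation}\label{sets}
\mu(A)(1-\mu(A))\leq\frac1{10}+C\int_R\abs{d\chi_A}\,d\h_1\qquad\text{for all Borel }A\subset X .
\end{equation}
Otherwise, sets violating this for $C=1,2,\dots$ would have an almost invariant subsequence with $\mu(A)(1-\mu(A))>1/10$.

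We pass from sets to unit fields by cutting along a random hyperplane, as in \cite{GW}. Let $u:X\to\CI^k=\RI^{2k}$ be a unit field. Choose $w$ uniformly on the unit sphere, and let $A=\{x:\operatorname{Re}\ps{u_x}{w}>0\}$. The set $A$ separates $x$ from $y$ with probability $\theta/\pi$, where $\theta$ is the angle between $u_x$ and $u_y$. Since $\abs{u_x-u_y}=2\sin(\theta/2)$,
\[
\frac{1-\operatorname{Re}\ps{u_x}{u_y}}{\pi}\leq\frac\theta\pi\leq\frac{\abs{u_x-u_y}}2 .
\]
The pairs separated by $A$ have $\mu\otimes\mu$-measure $2\mu(A)(1-\mu(A))$. Averaging \eqref{sets} over $w$ therefore gives
\[
\frac{1-\norm{Pu}^2}{2\pi}\leq\frac1{10}+\frac C2\int_R\abs{du}\,d\h_1 .
\]
As $1/(2\pi)>1/10$, this excludes case \emph{ii} of Lemma \ref{tech} for the class of finite multiples of $\one$. So \eqref{K} holds for $\one$, for some finite $F\subset[R]$.

Each of the partial isomorphisms generating $R$ extends to an element of $[R]$, by Dye's observation applied to the complements of its domain and range. Add these elements to $F$, and then all inverses. Inequality \eqref{K} is preserved, and by Lemma \ref{energy}.\emph{ii} the simple diffusion of $\nu_F$ has a spectral gap.
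\end{proof}

\subsection{Property T}

\begin{proof}[Proof of Theorem \ref{T}]
Suppose that $Q$ has property T. By Proposition \ref{measure}, a desingularization of $Q$ preserves a $\sigma$-finite measure. Restricting to a set of finite positive measure, we obtain a desingularization $R$ that is ergodic, has property T, and preserves a probability measure $\mu$.

Apply Lemma \ref{tech} to the class of all representations. By Theorem \ref{prox}, every almost invariant sequence of unit fields satisfies $\norm{Pu^n}\to1$, which excludes case \emph{ii}. So there are $F$ and $c$ such that \eqref{K} holds in all representations. Enlarging $F$, we may assume that it is symmetric and contains the identity.

We check that $F$ generates $R$, by the argument of Kazhdan \cite{Kazhdan} and Moore \cite{Moore}. Let $S\subset R$ be the relation generated by $F$. Let $H_x$ be the Hilbert space whose orthonormal basis is the set of $S$-classes contained in the $R$-class of $x$, and let $\xi_x$ be the basis vector given by the $S$-class of $x$. The sections $x\mapsto\xi_{\gamma x}$, $\gamma\in\G$, make $H$ a measurable field. For $(x,y)\in R$ we have $H_x=H_y$, and the identity maps form a representation. Now $d_g\xi=0$ for $g\in F$, so $\xi$ is invariant by \eqref{K}. This says that $S=R$ almost everywhere.

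By Lemma \ref{energy}.\emph{ii}, $\nu_F$ is a bounded symmetric $Q$-periodic random walk, and all its Hilbertian diffusions have a spectral gap with the same constant $\lambda=1/(2c\,\#F)$.

\medskip

Conversely, let $\nu$ be a symmetric $Q$-periodic random walk, on a desingularization $R$, whose Hilbertian diffusions all have a spectral gap. Here $\mu$ need not be invariant, $\nu$ need not be bounded, and the gap may depend on the representation. Let $\pi$ have almost invariant unit fields $\xi^n$. By Lemma \ref{energy}.\emph{i}, the invariant field $P\xi^n$ is nonzero for large $n$. Its pointwise norm is constant by ergodicity, so a multiple of it is an invariant unit field. Thus $R$ has property T, and so does $Q$ by Proposition \ref{stable}.
\end{proof}

\emph{Remark.} The first half of the proof applies to every desingularization that preserves a probability measure. For an ergodic relation of type $\II_1$ with property T, the walk $\nu_F$ therefore lives on the relation itself.

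\end{document}
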